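\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\BPGL}{\operatorname{BPGL}}
\newcommand{\BPU}{\operatorname{BPU}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Torsion}{\operatorname{Torsion}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Brauer groups and top Chern classes]
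      {Classifying spaces, Brauer groups and top Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hornbostel and Schr\"oer showed that the Brauer group of $BG$ is smaller than the
cohomological Brauer group if $G$ is an abelian $p$-group with infinite basic subgroups.
Replacing the theorem of Dwyer and Zabrodsky by the integrality of a top Chern class on a torus,
we give a short proof, which comes down to the fact that $p^n$ does not divide $n!$.
The same method yields the theorem of Antieau and Williams on $K(\ZZ/m\ZZ,2)$,
and determines the Brauer group of $BG$ for every abelian torsion group $G$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Attached to each $\PGL_n(\CC)$-bundle on a CW-complex $X$ is a torsion class in $H^3(X,\ZZ)$,
which vanishes exactly if the bundle comes from a vector bundle. In the terminology of
Grothendieck \cite{GB}, the classes so obtained form the \emph{Brauer group}, and the whole
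torsion subgroup is the \emph{cohomological Brauer group}. He asked when the inclusion
$$
\Br(X)\subset\Br'(X)
$$
is an equality. This holds for finite CW-complexes by a theorem of Serre (\cite{GB}, Theorem 1.6),
which Benoist and Hotchkiss \cite{BH} extended to finite-dimensional ones.
It may fail in infinite dimensions. The purpose of this note is to give an elementary proof for the
main result in this direction from the paper of Hornbostel and Schr\"oer (\cite{HS}, Theorem 4.2):

\begin{maintheorem}[Hornbostel and Schr\"oer]
If $G$ is an abelian $p$-primary torsion group with infinite basic subgroups,
then $\Br(BG)\subsetneqq\Br'(BG)$.
\end{maintheorem}

The original proof, which is the only one known to us, first shows that projective bundles
on certain classifying spaces are flat. This step needs the theorem of Dwyer and Zabrodsky \cite{DZ},
and with it the solution of the Sullivan Conjecture. It is followed by a theorem of
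Backhouse and Bradley \cite{BB} on projective representations, and by an induction
over subgroups of finite index.

None of this is needed here. We use only that $BG$ has the rational cohomology of a point.
The pullback of a $\PGL_n$-bundle from $BG$ to a torus is then the projectivization of a vector bundle $E$ with
$$
c_n(E)=\bigl(c_1(E)/n\bigr)^n.
$$
The left-hand side is an integral class. For a suitable obstruction class of order $p$ and a suitable
torus of dimension $2n$, this forces $p^n$ to divide $n!$, which is absurd.
The entire proof consists of Propositions \ref{integrality} and \ref{torus}, together with the choice of one bilinear form.

With $\CC\PP^n$ in place of the torus, a few lines give the other counterexample treated
in \cite{HS}, which goes back to \cite{AW}, Corollary 5.10:

\begin{maintheorem}[Antieau and Williams]
For $X=K(\ZZ/m\ZZ,2)$ one has $\Br(X)=0$ and $\Br'(X)\simeq\ZZ/m\ZZ$.
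\end{maintheorem}

Antieau and Williams derived this from the work of Baum and Browder \cite{BaBr} on the cohomology
of $\PU(n)$; for $m=2$, compare Atiyah and Segal (\cite{AS}, proof of Proposition 2.1).
The proof in \cite{HS} uses the classification of the self-maps of $\BPU(n)$
by Jackowski, McClure and Oliver \cite{JMO}.

The method also tells precisely which classes on $BG$ lie in the Brauer group
(Theorem \ref{description}). In particular, it gives a converse:

\begin{maintheorem}
An abelian torsion group $G$ has $\Br(BG)=\Br'(BG)$ if and only if $G/pG$ is finite for every prime $p$.
\end{maintheorem}

Our tools are familiar from complex geometry. The passage from $E$ to $E^{\otimes n}\otimes\det(E)^{-1}$
is a standard way to obtain characteristic classes of projective bundles, compare Markman \cite{Markman}.
Lower bounds for the index of a Brauer class were deduced from integrality conditions by
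Kresch \cite{Kresch}, Hotchkiss \cite{Hotchkiss a}, and de Jong and Perry \cite{dJP}.
The closest antecedents are \cite{dJP}, Theorem 1.9, and the work of Hotchkiss \cite{Hotchkiss b} on general complex tori.
In those papers the characteristic classes are constrained by Hodge theory. Proposition \ref{integrality} is a
topological counterpart, in which they vanish because they are pulled back from a rationally acyclic space.

Section \ref{recollection} fixes notation. Section \ref{acyclic} contains the integrality statement
and the application to $K(\ZZ/m\ZZ,2)$, and Section \ref{classifying} deals with $BG$.
Section \ref{complements} is a supplement, not used in the rest of the text. It gives direct proofs
for the two remaining theorems announced in \cite{HS}, on phantom classes and on compact spaces.

\section{Recollection: Obstruction classes and Chern classes}
\label{recollection}

All vector bundles and linear groups are complex. For a space $X$, consider the Bockstein sequence
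$$
H^2(X,\ZZ)\lra H^2(X,\QQ)\lra H^2(X,\QQ/\ZZ)\stackrel{\beta}{\lra} H^3(X,\ZZ)\lra H^3(X,\QQ).
$$
A rational cohomology class is called \emph{integral} if it comes from a class with coefficients in $\ZZ$.
Its image with coefficients in $\QQ/\ZZ$ is called its \emph{reduction}.

Let $P$ be a $\PGL_n$-bundle on $X$. The central extension $1\ra\mu_n\ra\SL_n\ra\PGL_n\ra 1$
assigns to it an element of $H^2(X,\mu_n)$. Embedding $\mu_n$ into $\QQ/\ZZ$ via $e^{2\pi it}\mapsto t$, we get a class
$$
w(P)\in H^2(X,\QQ/\ZZ)
$$
that is annihilated by $n$. The \emph{obstruction class} of $P$ is $\beta(w(P))$. It is zero if and only if $P$ is the
projectivization $\PP(E)$ of a vector bundle $E$ of rank $n$. The obstruction classes for all $n\geq 1$ form the subgroup
$\Br(X)$ of $\Br'(X)=\Torsion H^3(X,\ZZ)$. For all this, see \cite{GB}, Section 1.

We need two standard formulas for a vector bundle $E$ of rank $n$ on a smooth manifold. The first is
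\begin{equation}
\label{first chern}
w(\PP(E))=\text{reduction of } -c_1(E)/n.
\end{equation}
To see this, take transition functions $g_{jk}$ for $E$ on a good covering, and write $\det(g_{jk})=\exp(2\pi i f_{jk})$.
The \v{C}ech coboundary $\delta f$ represents $c_1(E)$. The functions $\exp(-2\pi i f_{jk}/n)g_{jk}$
lift the transition functions of $\PP(E)$ to $\SL_n$, and their coboundary is $\exp(-2\pi i\,\delta f/n)$.
The sign, which depends on conventions, will play no role.

The second formula is a restatement of Newton's identities. It recovers the rational total Chern class from the Chern character:
\begin{equation}
\label{newton}
c(E)=\exp\Bigl(\sum_{k\geq 1}(-1)^{k-1}(k-1)!\,\ch_k(E)\Bigr).
\end{equation}

\section{Rationally acyclic spaces}
\label{acyclic}

A connected CW-complex $X$ is \emph{rationally acyclic} if $H^i(X,\QQ)=0$ for all $i>0$.
In this case $\beta:H^2(X,\QQ/\ZZ)\ra H^3(X,\ZZ)$ is bijective.

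\begin{proposition}
\label{integrality}
Let $X$ be rationally acyclic, and $w\in H^2(X,\QQ/\ZZ)$ be such that $\beta(w)$ is the obstruction class
of a $\PGL_n$-bundle $P$. Let $f:Y\ra X$ be a continuous map from a closed connected smooth manifold with $H^3(Y,\ZZ)$ torsion free.
Then $f^*(w)$ is the reduction of a class $u\in H^2(Y,\QQ)$ whose power $u^n$ is integral.
\end{proposition}

\proof
Since $\beta$ is injective on $X$, we have $w=w(P)$. The obstruction class of $f^*(P)$ is torsion and therefore zero,
so $f^*(P)=\PP(E)$ for a vector bundle $E$ of rank $n$. Put $v=c_1(E)/n\in H^2(Y,\QQ)$.

The representation $A\mapsto \det(A)^{-1}A^{\otimes n}$ of $\GL_n$ factors over $\PGL_n$.
Hence $E^{\otimes n}\otimes\det(E)^{-1}$ is the pullback of a vector bundle on $X$, and its Chern character equals its rank:
$$
\ch(E)^n\, e^{-nv}=n^n.
$$
Dividing by $n^n$ and taking logarithms, we get $\ch(E)=ne^v$. Now (\ref{newton}) gives $c(E)=(1+v)^n$.
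In particular, $v^n=c_n(E)$ is integral. By (\ref{first chern}), we may take $u=-v$.
\qed

\medskip
Here is a first application. We use the fact that the integral homology groups of $K(\ZZ/m\ZZ,2)$
are finite in positive degrees \cite{Serre}.

\begin{theorem}
\label{eilenberg maclane}
For $X=K(\ZZ/m\ZZ,2)$ with $m\geq 1$, one has $\Br(X)=0$ and $\Br'(X)\simeq\ZZ/m\ZZ$.
\end{theorem}

\proof
The space $X$ is rationally acyclic, so $H^3(X,\ZZ)$ is isomorphic to
$H^2(X,\QQ/\ZZ)=\Hom(\ZZ/m\ZZ,\QQ/\ZZ)$, which is cyclic of order $m$.

Suppose that $\beta(w)$ is the obstruction class of a $\PGL_n$-bundle. Let $h$ be a generator of $H^2(\CC\PP^n,\ZZ)$,
and let $f:\CC\PP^n\ra X$ classify $h$ modulo $m$. By Proposition \ref{integrality}, the class $f^*(w)$ is the reduction
of $rh$ for some $r\in\QQ$ with $r^n\in\ZZ$. Then $r\in\ZZ$, so $f^*(w)=0$.
As $f$ is surjective on $H_2$, we conclude that $w=0$.
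\qed

\section{Tori and classifying spaces}
\label{classifying}

Let $G$ be an abelian torsion group. It is the filtered union of its finite subgroups, and group homology commutes with
filtered unions. Thus $BG$ is rationally acyclic. Recall that a subgroup $H\subset G$ is \emph{basic} if it
is a direct sum of cyclic groups, the quotient $G/H$ is divisible, and $mH=H\cap mG$ for all integers $m$.

\begin{theorem}
\label{main}
Let $G$ be an abelian torsion group, and $p$ be a prime such that $G/pG$ is infinite.
Then $\Br'(BG)$ contains an element of order $p$ that does not lie in $\Br(BG)$.
The assumption holds whenever $G$ is $p$-primary with an infinite basic subgroup.
\end{theorem}

We shall test cohomology classes on tori. If $w\in H^2(BG,\QQ/\ZZ)$ is represented by the group cocycle
$\varphi:G\times G\ra\QQ/\ZZ$, we write
$$
w(a,b)=\varphi(a,b)-\varphi(b,a).
$$
This is the value of $w$ on the cycle $[a|b]-[b|a]$, that is, on the 2-torus $B\ZZ^2\ra BG$ given by the elements $a,b\in G$.

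\begin{proposition}
\label{torus}
Suppose there are a prime $p$ and an infinite sequence $a_1,b_1,a_2,b_2,\ldots$ in $G$ with
\begin{equation}
\label{symplectic}
w(a_i,b_j)=\delta_{ij}/p\quad\text{and}\quad w(a_i,a_j)=w(b_i,b_j)=0
\end{equation}
for all $i,j$. Then $\beta(w)\notin\Br(BG)$.
\end{proposition}

\proof
Assume that $\beta(w)$ is the obstruction class of a $\PGL_n$-bundle. The elements $a_1,b_1,\ldots,a_n,b_n$ define
a homomorphism $\ZZ^{2n}\ra G$, and thus a map $f:T\ra BG$ from the torus $T=(S^1)^{2n}$.
The ring $H^*(T,\ZZ)$ is the exterior algebra on the dual basis $x_1,y_1,\ldots,x_n,y_n$. Put
$$
\theta=x_1y_1+\ldots+x_ny_n.
$$
The coordinate 2-tori form a basis of $H_2(T)$, so (\ref{symplectic}) says that $f^*(w)$ is the reduction of $\theta/p$.
By Proposition \ref{integrality}, there is some $\eta\in H^2(T,\ZZ)$ such that $(\theta/p+\eta)^n$ is integral.
In other words, $(\theta+p\eta)^n$ is divisible by $p^n$ in $H^{2n}(T,\ZZ)$.

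On the other hand, each $\xi\in H^2(T,\ZZ)$ satisfies
$$
\xi^n=n!\,\Pf(\xi)\,x_1y_1\cdots x_ny_n,
$$
where the Pfaffian $\Pf(\xi)$ is a polynomial over $\ZZ$ in the coefficients of $\xi$.
Since $\Pf(\theta+p\eta)\equiv\Pf(\theta)=1$ modulo $p$, it follows that $p^n$ divides $n!$.
But the exponent of $p$ in $n!$ is $\sum_{k\geq 1}\lfloor n/p^k\rfloor<n$, a contradiction.
\qed

\medskip
\emph{Proof of Theorem \ref{main}}:
Choose elements $a_1,b_1,a_2,b_2,\ldots$ of $G$ whose residue classes are part of a basis for the $\FF_p$-vector space $G/pG$.
Let $s_i,t_i:G\ra\ZZ/p\ZZ$ be the coordinate functions belonging to $a_i,b_i$, and set
$$
\varphi(g,h)=\frac{1}{p}\sum_{i\geq 1}s_i(g)t_i(h)\in\QQ/\ZZ.
$$
For given $g,h$ the sum is finite. The map $\varphi$ is bilinear, hence a cocycle, and its class $w$ satisfies
$pw=0$ and (\ref{symplectic}). So $\beta(w)$ lies in $\Br'(BG)$, and by Proposition \ref{torus} not in $\Br(BG)$.

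Finally, let $G$ be $p$-primary with an infinite basic subgroup $H$. Then $H$ is a direct sum of infinitely many nonzero cyclic $p$-groups,
so $H/pH$ is infinite. It injects into $G/pG$, because $pH=H\cap pG$.
\qed

\medskip
Proposition \ref{torus} in fact detects every element of $\Br'(BG)$ outside the Brauer group.
To see this, we use the natural isomorphism $\Lambda^2(G)\ra H_2(G)$ that sends $a\wedge b$ to the class of $[a|b]-[b|a]$
(\cite{Brown}, Chapter V, Theorem 6.4). It identifies the classes $w\in H^2(BG,\QQ/\ZZ)$ with the
alternating bilinear forms $w(a,b)$ on $G$. The \emph{radical} of $w$ is the subgroup of all $a\in G$ with $w(a,G)=0$.

\begin{theorem}
\label{description}
Let $G$ be an abelian torsion group, and $w\in H^2(BG,\QQ/\ZZ)$ be of finite order.
Then $\beta(w)\in\Br(BG)$ if and only if the radical $R$ of $w$ has finite index in $G$.
In particular, $\Br(BG)=\Br'(BG)$ if and only if $G/pG$ is finite for every prime $p$.
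\end{theorem}

\proof
If $F=G/R$ is finite, then $w$ comes from a cocycle $\varphi$ on $F$. The operators
$e_h\mapsto e^{2\pi i\varphi(g,h)}e_{g+h}$ on $\CC^F$, for $g\in F$, form a projective representation with multiplier $e^{2\pi i\varphi}$.
The associated projective bundle on $BG$ has obstruction class $\pm\beta(w)$, so $\beta(w)\in\Br(BG)$.

Now suppose that $R$ has infinite index, and let $m$ be the order of $w$. The form takes values in the finite group $\frac{1}{m}\ZZ/\ZZ$,
so the orthogonal complement of any finite subset of $G$ has finite index. Moreover, the form is nonzero on each subgroup $M$ of finite index.
For otherwise, the elements of $M$ orthogonal to a set of representatives for $G/M$ would constitute a subgroup of finite index in $G$ contained in $R$.
We may therefore choose pairs $a_i,b_i$ inductively, each orthogonal to the earlier ones, with $w(a_i,b_i)\neq 0$.
After passing to a subsequence, these values are all equal. After multiplying the $a_i$ by a suitable integer,
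the common value is $1/p$ for some prime $p$. Proposition \ref{torus} gives $\beta(w)\notin\Br(BG)$.

If all $G/pG$ are finite, so are all $G/mG$ with $m\geq 1$. Since a form of order $m$ has $mG$ in its radical, we get
$\Br(BG)=\Br'(BG)$. The converse is Theorem \ref{main}.
\qed

\section{Phantom cohomology and compact spaces}
\label{complements}

The following is \cite{HS}, Theorem 3.3, where it is proved with derived inverse limits and pure extensions.
The naturality of the Universal Coefficient Theorem suffices.

\begin{theorem}
A class in $H^n(X,\ZZ)$ on a CW-complex $X$ vanishes on every finite subcomplex if and only if it belongs to
the subgroup $\Ext^1(H_{n-1}(X)/{\rm Torsion},\ZZ)$.
\end{theorem}

\proof
For a torsion group $S$, one has $\Hom(S,\ZZ)=0$ and $\Ext^1(S,\ZZ)=\Hom(S,\QQ/\ZZ)$.
So each abelian group $A$ has a natural exact sequence
$$
0\lra\Ext^1(A/{\rm Torsion},\ZZ)\lra\Ext^1(A,\ZZ)\stackrel{\chi}{\lra}\Hom(\Torsion A,\QQ/\ZZ),
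$$
and $\chi$ is injective if $A$ is finitely generated.

The homology of $X$ is the direct limit of the homology of the finite subcomplexes $Y$, and likewise for the torsion subgroups.
Hence a class vanishing on all $Y$ is zero on $H_n(X)$, and thus lies in $\Ext^1(H_{n-1}(X),\ZZ)$.
An element $c$ of the latter group vanishes on $Y$ if and only if $\chi(c)$ vanishes on the image of $\Torsion H_{n-1}(Y)$.
This holds for all $Y$ if and only if $\chi(c)=0$.
\qed

\medskip
The last result is \cite{HS}, Theorem 1.4, which is deduced there from Serre's theorem by mapping to $K(\ZZ/m\ZZ,2)$.
We keep this reduction. In place of Serre's theorem we use a variant of his argument
(\cite{GB}, see also \cite{AS}, Proposition 2.1) that does without Bott periodicity. Cohomology now means \v{C}ech cohomology.

\begin{theorem}
Every compact Hausdorff space $X$ has $\Br(X)=\Br'(X)$.
\end{theorem}

\proof
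A class of order $m$ in $H^3(X,\ZZ)$ is the Bockstein of a class in $H^2(X,\ZZ/m\ZZ)$. The latter comes from
the nerve of a finite open covering, and hence from the universal class on some skeleton $K^k$ of $K=K(\ZZ/m\ZZ,2)$.
Choose $K$ with $K^2=S^2$ and $K^3=S^2\cup_m e^3$. For $k\geq 3$, a class in $H^2(K^k,\QQ/\ZZ)$ is determined by its value on $S^2$.
So it is enough to find, for each $k\geq 3$, a projective bundle $P$ on $K^k$ such that $w(P)$ takes the value $1/m$ on $S^2$.

By (\ref{first chern}), there is such a $\PGL_m$-bundle on $S^2$. It extends to $K^3$, because $\pi_2(\BPGL_m)=\ZZ/m\ZZ$.
Suppose that $g:K^k\ra\BPGL_n$ classifies such a bundle, with $k\geq 3$. The obstruction to extending $g|K^{k-1}$ over $K^{k+1}$ lies in
$$
H^{k+1}(K,\pi_k(\BPGL_n))=H^{k+1}(K,\pi_{k-1}(\SL_n)).
$$
This group is annihilated by some integer $r\geq 1$, because $H_k(K)$ and $H_{k+1}(K)$ are finite.
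The block diagonal map $\SL_n\ra\SL_{nr}$, $A\mapsto A^{\oplus r}$ is the pointwise product of $r$ mutually homotopic embeddings.
On $\pi_{k-1}$ it is therefore $r$ times a homomorphism. Composing $g$ with the induced map $\BPGL_n\ra\BPGL_{nr}$
thus kills the obstruction, and it leaves $w(P)$ unchanged. As $S^2\subset K^{k-1}$, this yields the desired bundle on $K^{k+1}$.
\qed

\begin{thebibliography}{99}

\bibitem{AW}
B.\ Antieau, B.\ Williams:
The period-index problem for twisted topological $K$-theory.
Geom.\ Topol.\ 18 (2014), 1115--1148.

\bibitem{AS}
M.\ Atiyah, G.\ Segal:
Twisted $K$-theory.
Ukr.\ Math.\ Bull.\ 1 (2004), 291--334.

\bibitem{BB}
N.\ Backhouse, C.\ Bradley:
Projective representations of abelian groups.
Proc.\ Amer.\ Math.\ Soc.\ 36 (1972), 260--266.

\bibitem{BaBr}
P.\ Baum, W.\ Browder:
The cohomology of quotients of classical groups.
Topology 3 (1965), 305--336.

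\bibitem{BH}
O.\ Benoist, J.\ Hotchkiss:
The Brauer group of a Stein algebra.
Preprint, arXiv:2602.21024.

\bibitem{Brown}
K.\ Brown:
Cohomology of groups.
Springer, Berlin, 1982.

\bibitem{dJP}
A.\ J.\ de Jong, A.\ Perry:
The period-index problem and Hodge theory.
Preprint, arXiv:2212.12971.

\bibitem{DZ}
W.\ Dwyer, A.\ Zabrodsky:
Maps between classifying spaces.
In: J.\ Aguad\'e, R.\ Kane (eds.), Algebraic topology, pp.\ 106--119.
Lect.\ Notes Math.\ 1298. Springer, Berlin, 1987.

\bibitem{GB}
A.\ Grothendieck:
Le groupe de Brauer I.
In: Dix expos\'es sur la cohomologie des sch\'emas, pp.\ 46--66.
North-Holland, Amsterdam, 1968.

\bibitem{HS}
J.\ Hornbostel, S.\ Schr\"oer:
Infinite CW-complexes, Brauer groups and phantom cohomology.
arXiv:1304.3986, revised version of 30 August 2013.

\bibitem{Hotchkiss a}
J.\ Hotchkiss:
Hodge theory of twisted derived categories and the period-index problem.
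Preprint, arXiv:2212.10638.

\bibitem{Hotchkiss b}
J.\ Hotchkiss:
The period-index problem for complex tori.
Preprint, arXiv:2301.09293.

\bibitem{JMO}
S.\ Jackowski, J.\ McClure, B.\ Oliver:
Homotopy classification of self-maps of $BG$ via $G$-actions I.
Ann.\ of Math.\ 135 (1992), 183--226.

\bibitem{Kresch}
A.\ Kresch:
Hodge-theoretic obstruction to the existence of quaternion algebras.
Bull.\ London Math.\ Soc.\ 35 (2003), 109--116.

\bibitem{Markman}
E.\ Markman:
The Beauville--Bogomolov class as a characteristic class.
arXiv:1105.3223.

\bibitem{Serre}
J.-P.\ Serre:
Groupes d'homotopie et classes de groupes ab\'eliens.
Ann.\ of Math.\ 58 (1953), 258--294.

\end{thebibliography}
\end{document}
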